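\documentclass[11pt]{amsart}

\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage{hyperref}
\hypersetup{colorlinks=true,citecolor=blue,linkcolor=blue,urlcolor=blue}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{conj}[theorem]{Conjecture}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}

\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Nm}{Nm}

\numberwithin{equation}{section}

\def\Z{\mathbb Z}
\def\Q{\mathbb Q}
\def\O{\mathcal O}

\begin{document}

\title[Sharp bounds for norms of indecomposable integers]{Sharp bounds for the norms of indecomposable integers in real quadratic fields}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
In 2018, Tinkov\'a and Voutier conjectured that the norm of an indecomposable
integer in a real quadratic field of discriminant $\Delta$ exceeds the bound
predicted by Jang and Kim by less than $\sqrt{\Delta}/8$. We prove their
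conjecture in a stronger form: the excess is always less than
$\sqrt{\Delta}/8-\Delta^{1/4}/(8\sqrt{2})$. The first term is optimal in each
class of fields $\Q(\sqrt D)$ with $D\equiv 1,2,3 \bmod 4$, and an explicit
family shows that the second term is optimal up to a factor of $5/3$. For
$D \equiv 1 \bmod 4$ we also determine the optimal constant, $1/40$, for the
Jang-Kim bound in its original formulation.
\end{abstract}

\maketitle

\section{Introduction}

A totally positive algebraic integer of a totally real number field $K$ is called
indecomposable if it is not the sum of two totally positive elements of $\O_K$.
These elements generate the additive semigroup $\O_K^+$. They appear in Siegel's
work on sums of squares \cite{Si} and have become a standard tool in the theory of
universal quadratic forms; see Blomer and Kala \cite{BK} and the survey \cite{Ka2}.
A basic question is how large their norms $\Nm(\alpha)$ can be.

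Let $K=\Q(\sqrt D)$ with $D>1$ squarefree, let $\Delta$ be its discriminant, and
let $N$ be the least positive integer such that $-N$ is the norm of an element of
$\O_K$. Dress and Scharlau \cite{DS} described the indecomposable integers of $K$
by continued fractions and showed that their norms are at most $\Delta/4$. Jang
and Kim \cite{JK} showed that they are at most $\Delta/(4N)$, and expected more to
be true.

\begin{conj}[\cite{JK}]
\label{conj:JK}
Let $a_0 \geq 0$ be the least integer with $a_0^2\equiv D \bmod N$. Every
indecomposable $\alpha\in\O_K$ satisfies
\[\def\arraystretch{2.2}
\Nm(\alpha) \leq
\left\{
\begin{array}{ll}
\displaystyle\frac{D-a_0^{2}}{4N} & \text{if $D \equiv 1 \bmod 4$}, \\
\displaystyle\frac{D-a_0^{2}}{N}  & \text{if $D \equiv 2,3 \bmod 4$}.
\end{array}
\right.
\]
\end{conj}

Kala \cite{Ka} found the first counterexample. Tinkov\'a and Voutier \cite{TV} then
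found counterexamples in every congruence class, observed that $4N$ is the natural
modulus when $D\equiv 1 \bmod 4$, and proposed the following replacement on the
basis of extensive computations.

\begin{conj}[\cite{TV}]
\label{conj:TV}
Let $a \geq 0$ be the least integer with $a^2\equiv D \bmod 4N$ if
$D\equiv 1 \bmod 4$, and let $a=a_0$ otherwise. Every indecomposable
$\alpha\in\O_K$ satisfies
\[\def\arraystretch{2.2}
\Nm(\alpha) <
\left\{
\begin{array}{ll}
\displaystyle\frac{D-a^{2}}{4N}+\frac{\sqrt{D}}{8} & \text{if $D \equiv 1 \bmod 4$}, \\
\displaystyle\frac{D-a^{2}}{N}+\frac{\sqrt{D}}{4} & \text{if $D \equiv 2,3 \bmod 4$}.
\end{array}
\right.
\]
\end{conj}

The main theorem of \cite{TV} is this inequality with the terms in $\sqrt D$
multiplied by $8$. Our main result proves Conjecture~\ref{conj:TV} and goes one
term beyond it.

\begin{theorem}
\label{thm:main}
With the notation of Conjecture~$\ref{conj:TV}$, every indecomposable
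$\alpha\in\O_K$ satisfies
\[\def\arraystretch{2.2}
\Nm(\alpha) <
\left\{
\begin{array}{ll}
\displaystyle\frac{D-a^{2}}{4N}+\frac{\sqrt{D}}{8}-\frac{D^{1/4}}{8\sqrt2} & \text{if $D \equiv 1 \bmod 4$}, \\
\displaystyle\frac{D-a^{2}}{N}+\frac{\sqrt{D}}{4}-\frac{D^{1/4}}{8} & \text{if $D \equiv 2,3 \bmod 4$}.
\end{array}
\right.
\]
\end{theorem}

The proof is elementary and applies to all real quadratic orders. The next theorem
shows that little room for improvement remains.

\begin{theorem}
\label{thm:sharp}
{\rm (a)} In each of the classes $D\equiv 1,2,3 \bmod 4$, Conjecture~$\ref{conj:TV}$
fails for infinitely many squarefree $D$ if the coefficient of $\sqrt D$ is replaced
by any smaller constant.

{\rm (b)} For infinitely many squarefree $D\equiv 1 \bmod 4$ there is an
indecomposable $\alpha\in\O_K$ with
\[
\Nm(\alpha)>\frac{D-a^{2}}{4N}+\frac{\sqrt{D}}{8}-\frac53\cdot\frac{D^{1/4}}{8\sqrt2}.
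\]
\end{theorem}

Part~(a) is essentially due to Tinkov\'a and Voutier, who gave families approaching
their bound \cite[Section~7]{TV}. We include a proof which takes care of the
squarefreeness of $D$. It also confirms their prediction \cite[Section~5.3]{TV} that
arbitrarily many negative norms can lie between $-N$ and the negative norm attached
to the indecomposable of largest norm. Part~(b) comes from an explicit polynomial of
degree $8$. To know that it has infinitely many squarefree values we use the theorem
on quartics in the recent preprint \cite{OA}, on which nothing else in this paper
depends. We do not determine the best coefficient of $D^{1/4}$ within the factor
$5/3$, nor do we prove an analogue of (b) for $D\equiv 2,3 \bmod 4$.

Man, Pezlar and Yatsyna \cite{MPY} have recently also improved the bound of
\cite{TV}. We have not been able to consult the precise statement of their result.
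Note, however, that by Theorem~\ref{thm:sharp}(a) any valid bound of the shape in
Conjecture~\ref{conj:TV}, whatever its coefficient of $\sqrt D$, is weaker than
Theorem~\ref{thm:main}.

For $D\equiv 1 \bmod 4$ the main terms of the two conjectures differ. Here the
largest violation of Conjecture~\ref{conj:JK} found in \cite{TV} was about
$0.0221\sqrt D$, and it was left unexplained why the violations are so small. We
determine their exact extent.

\begin{theorem}
\label{thm:forty}
If $D\equiv 1 \bmod 4$, then every indecomposable $\alpha\in\O_K$ satisfies
\[
\Nm(\alpha)<\frac{D-a_0^2}{4N}+\frac{\sqrt D}{40}.
\]
With any smaller constant in place of $1/40$, this fails for infinitely many
squarefree $D\equiv 1 \bmod 4$.
\end{theorem}

Section~\ref{sec:pre} recalls the description of the indecomposables by negative
continued fractions, and Section~\ref{sec:N} contains two lemmas on $N$ and on the
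square roots of $\Delta$ modulo $4N$. In Section~\ref{sec:norms} we bound the norm
of an individual indecomposable. The term $D^{1/4}$ arises there because a large
excess produces two rational numbers of bounded denominator close to $\sqrt\Delta$,
and the minimality of $a$ prevents them from being equal. The families are
constructed in Section~\ref{sec:family}, and the theorems are deduced in
Section~\ref{sec:proofs}.

\section{Preliminaries}
\label{sec:pre}

Let $R$ be a real quadratic order of discriminant $\Delta$, and put
$S=\sqrt\Delta>2$. Conjugation is denoted by a prime. If $\mu,\nu$ is a $\Z$-basis
of $R$, then
\begin{equation}
\label{eq:basis}
|\mu\nu'-\mu'\nu|=S, \qquad \Tr(\mu\nu')^2-4\Nm(\mu)\Nm(\nu)=\Delta .
\end{equation}

The following is a standard reformulation of \cite[Theorem~2]{DS}; see
\cite[Lemma~1]{HK} for the deduction, which is the same for every order, and compare
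\cite[\S 2]{Hi}.

\begin{lemma}
\label{lem:ds}
The indecomposable elements of $R$ form an increasing sequence
$(\alpha_i)_{i\in\Z}$ with $\alpha_0=1$ and $\alpha_{-i}=\alpha_i'$, which is
shifted by multiplication by totally positive units. Each pair
$\alpha_i,\alpha_{i+1}$ is a basis of $R$, and
\[
\alpha_{i-1}+\alpha_{i+1}=k_i\alpha_i
\]
for a periodic sequence of integers $k_i=k_{-i}\geq 2$.
\end{lemma}

In particular, $\alpha_1$ is the unique $\xi$ with $R=\Z+\Z\xi$ and $\xi>1>\xi'>0$.
The numbers $\theta_i=\alpha_{i-1}'/\alpha_i'>1$ satisfy
$\theta_i=k_i-1/\theta_{i+1}$. Hence $k_i=\lceil\theta_i\rceil$, and
\[
\theta_i=[[k_i,k_{i+1},\ldots]], \qquad
\alpha_{i+1}/\alpha_i=\theta_{-i}=[[k_i,k_{i-1},\ldots]],
\]
where $[[c_0,c_1,\ldots]]=c_0-1/[[c_1,\ldots]]$. Recall that such expansions give a
bijection between the irrational numbers greater than $1$ and the sequences of
integers $c_i\geq 2$ which are not eventually equal to $2$.

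We put
\[
\beta_i=\alpha_{i+1}-\alpha_i,\quad A_i=\Nm(\alpha_i),\quad
n_i=-\Nm(\beta_i),\quad t_i=\Tr(\alpha_i\beta_i').
\]
Then $\beta_i>0>\beta_i'$, so $n_i>0$; also $A_{-i}=A_i$ and $n_{-1-i}=n_i$. (For
$i \geq 0$, the $\beta_i$ are the convergents of negative norm used in \cite{TV},
listed with repetitions.) Finally, let
\[
x_i=\frac{1}{[[k_{i+1},k_{i+2},\ldots]]-1},\qquad
y_i=\frac{1}{[[k_{i},k_{i-1},\ldots]]-1}.
\]
Then $\alpha_i=y_i\beta_i$ and $\alpha_i'=-(1+x_i)\beta_i'$, which gives
\begin{equation}
\label{eq:xy}
\begin{aligned}
S&=n_i(1+x_i+y_i), &\qquad t_i&=n_i(1+x_i-y_i),\\
A_i&=n_iy_i(1+x_i), & A_{i+1}&=n_ix_i(1+y_i).
\end{aligned}
\end{equation}

\section{The largest negative norm}
\label{sec:N}

Let $-N$ be the largest negative norm of an element of $R$. The next lemma is well
known.

\begin{lemma}
\label{lem:N}
We have $N=\min_i n_i$.
\end{lemma}

\begin{proof}
Let $\beta\in R$ have norm $-N$, with $\beta>0>\beta'$. The ratio
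$\beta_i/|\beta_i'|$ tends to $0$ as $i\to-\infty$ and to $\infty$ as $i\to\infty$.
So for some $i$, the element $\beta$ lies in the cone spanned by $\beta_{i-1}$ and
$\beta_i=\beta_{i-1}+(k_i-2)\alpha_i$. Thus $\beta=u(\beta_{i-1}+z\alpha_i)$ with
$u>0$ and $0\leq z\leq k_i-2$, and $u\in\Z$ because $\beta_{i-1},\alpha_i$ is a
basis. As $-\Nm(\beta_{i-1}+z\alpha_i)$ is concave in $z$, we get
$N\geq\min(n_{i-1},n_i)$.
\end{proof}

By \eqref{eq:basis} we have $\Delta=t_i^2+4A_in_i$, so $\Delta$ is a square modulo
$4N$. Let $b \geq 0$ be the least integer with $b^2\equiv\Delta \bmod 4N$, and put
\[
U=\frac{\Delta-b^2}{4N}\in\Z .
\]
For $R=\O_K$ we have $b=a$ if $D\equiv 1 \bmod 4$ and $b=2a$ otherwise. In both
cases $U$ is the main term in Conjecture~\ref{conj:TV}.

\begin{lemma}
\label{lem:b}
We have $0\leq b\leq N$. Moreover:
\begin{enumerate}
\item[(a)] if $N\equiv 2b \bmod 4$, then $b\leq N/2$;
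\item[(b)] if $N\equiv 4b \bmod 8$, then $b\leq 3N/4$.
\end{enumerate}
\end{lemma}

\begin{proof}
The set of roots of $z^2\equiv\Delta \bmod 4N$ is stable under $z\mapsto -z$ and
$z\mapsto z+2N$, so $b\leq N$. In case (a), $(N-b)^2-b^2=N(N-2b)$ is divisible by
$4N$. Hence $N-b$ is a root and $b\leq N-b$.

In case (b), if $b$ is even then (a) applies. If $b$ is odd, then $N/4$ is odd, and
$(b\pm N/2)^2-b^2=N(N/4\pm b)$ is divisible by $4N$ for one choice of sign. So
$|b-N/2|$ or $3N/2-b$ is a root, which gives $b\leq N/4$ or $b\leq 3N/4$,
respectively.
\end{proof}

\section{Bounds for the norms of indecomposable integers}
\label{sec:norms}

Put
\[
\Phi(z)=\frac{z-\sqrt{z/2}}{8},
\]
which is positive and increasing for $z\geq 1$. In this section we show that
$A_i-U<\Phi(S)$ for every $i$.

Fix $i$. We have $t_i+t_{-i}=2(k_i-2)A_i$, so after replacing $i$ by $-i$ if
necessary we may assume that $t_i\geq(k_i-2)A_i$. With this normalization, write
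$k,A,n,t$ for $k_i,A_i,n_i,t_i$.

\begin{lemma}
\label{lem:local}
We have
\begin{equation}
\label{eq:local}
\Delta=t^2+4An,\qquad t\geq(k-2)A,\qquad N\leq n<(k-1)A\leq A+t,
\end{equation}
and
\begin{equation}
\label{eq:T}
T:=\frac{(2k-2)A+(k-2)t+2n}{k}>S .
\end{equation}
If $A>U$, then $n\geq N+1$.
\end{lemma}

\begin{proof}
Since $\alpha_{i-1}=(k-1)\alpha_i-\beta_i$, we have
\[
0<A_{i-1}=(k-1)^2A-(k-1)t-n\leq(k-1)A-n .
\]
The rest of \eqref{eq:local} is clear. Next,
\[
\Tr(\alpha_{i-1}\alpha_{i+1}')
=\Tr\bigl(((k-1)\alpha_i-\beta_i)(\alpha_i'+\beta_i')\bigr)=kT .
\]
So the positive numbers $\alpha_{i-1}\alpha_{i+1}'$ and $\alpha_{i-1}'\alpha_{i+1}$
have sum $kT$. Their difference is $\pm kS$, because $\alpha_{i-1},\alpha_{i+1}$ span
a subgroup of index $k$ in $R$. This proves \eqref{eq:T}. Finally, if $n=N$, then
$t\geq b$ by the definition of $b$, and so $A\leq U$.
\end{proof}

In the proofs of the following three propositions we may and do assume that $A>U$,
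so that $n\geq N+1$.

\begin{prop}
\label{prop:two}
If $k=2$, then $A-U<\Phi(S)$.
\end{prop}

\begin{proof}
By \eqref{eq:local}, $\Delta\geq 4An>4n^2$. Thus $N<n<S/2$, and
\[
A\leq\frac{\Delta}{4n}\leq\frac{\Delta}{4N}-\frac{\Delta}{4Nn}<\frac{\Delta}{4N}-1 .
\]
Therefore
\begin{equation}
\label{eq:two}
8(A-U)<\frac{2b^2}{N}-8 .
\end{equation}
The function
\[
G(z)=z+\frac{\Delta}{4z}=S+\frac{(S-2z)^2}{4z}
\]
decreases on $(0,S/2]$, so \eqref{eq:T} gives $S<T=A+n\leq G(n)<G(N)$. We compare the
integer $T$ with
\[
T^*=G(N)-\frac{(N-b)^2}{4N}=\frac{3N+2b+4U}{4}\in\tfrac14\Z .
\]

a) Suppose that $T^*=T$. Then $N\equiv 2b \bmod 4$, so $b\leq N/2$ by
Lemma~\ref{lem:b}(a). By \eqref{eq:two}, $8(A-U)<N/2<S/4<8\Phi(S)$.

b) Suppose that $T^*\geq T+1/4$. Then $G(N)>S+1/4$, that is, $S>2N+\sqrt N$. Using
\eqref{eq:two} and $b\leq N$, we find
\[
8\Phi(S)>2N+\sqrt N-\sqrt{N+\tfrac12\sqrt N}>2N-\tfrac14>8(A-U).
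\]

c) Suppose that $T^*\leq T-1/4$. Then $T^*<G(N)-1/4$, that is, $b<N-\sqrt N$. Hence
\[
8(A-U)<2b<2N-2\sqrt N<8\Phi(2N)<8\Phi(S). \qedhere
\]
\end{proof}

For the remaining cases, put $\varphi(z)=(\Delta-z^2)/(4z)$ and note that
\begin{equation}
\label{eq:phi}
U=\varphi(N)+\frac{N^2-b^2}{4N}\geq\varphi(N)+\frac{N-b}{4}.
\end{equation}

\begin{prop}
\label{prop:three}
If $k=3$, then $A-U<\Phi(S)$.
\end{prop}

\begin{proof}
By \eqref{eq:local}, $\Delta\geq A^2+4An>9n^2/4$. Thus $n<2S/3$ and $A\leq\psi(n)$,
where $\psi(z)=\sqrt{\Delta+4z^2}-2z$. On $(0,2S/3]$ the derivative of $\psi$ is at
most $-2/5$, so $A\leq\psi(N)-2/5$.

The function $\psi-\varphi$ is concave for $z>0$, since its second derivative is
$4\Delta(\Delta+4z^2)^{-3/2}-\Delta/(2z^3)<0$. At $z=2S/3$ it has value
$S/3-5S/24=S/8$ and derivative $13/16-2/5>2/5$. Put
\[
d=\frac{2S}{3}-N>0,\qquad c=N-b\geq 0 .
\]
Bounding $\psi-\varphi$ by its tangent at $2S/3$ and using \eqref{eq:phi}, we obtain
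\[
A-U\leq\frac S8-W,\qquad\text{where}\quad W=\frac{2d}{5}+\frac c4+\frac25 .
\]
It remains to show that $W>\sqrt{S/2}\,/8=\sqrt{S/128}$.

The function
\[
H(z)=\frac{3z}{4}+\frac{\Delta}{3z}=S+\frac{(2S-3z)^2}{12z}
\]
decreases on $(0,2S/3]$, so
\[
S<T=\frac{4A+t+2n}{3}=H(n)-\frac{(2t-n)^2}{12n}<H(N).
\]
This time we compare $T$ with
\[
T^*=H(N)-\frac{c^2}{3N}=\frac{5N+8b+16U}{12}.
\]
Since $t\equiv\Delta\equiv b \bmod 2$, we have $12T\equiv 4b$ and $12T^*\equiv 5N$
modulo $8$. Hence $T=T^*$ implies $N\equiv 4b \bmod 8$, and then $c\geq N/4$ by
Lemma~\ref{lem:b}(b).

If $N<S/2$, then $d>S/6$. If $N>S/2$ and $T=T^*$, then $c>S/8$. In both cases
\[
W>\frac{S}{32}+\frac25\geq\sqrt{S/20},
\]
which suffices. So let $N>S/2$ and $T\neq T^*$. If $T^*\geq T+1/12$, then
$H(N)>S+1/12$, that is, $d>\sqrt N/3$. If $T^*\leq T-1/12$, then $T^*<H(N)-1/12$,
that is, $c>\sqrt N/2$. Either way $W>\sqrt N/8>\sqrt{S/2}\,/8$.
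\end{proof}

\begin{prop}
\label{prop:four}
If $k\geq 4$, then $A-U<\Phi(S)$.
\end{prop}

\begin{proof}
By \eqref{eq:local} we have $t\geq 2A$ and $t>|A-n|$. Hence $\Delta\geq 4A^2+4An$ and
$\Delta>(A+n)^2$, that is,
\[
A\leq\frac{\sqrt{\Delta+n^2}-n}{2}\qquad\text{and}\qquad A<S-n .
\]
On $(0,S]$ the derivative of $\varphi$ is at most $-1/2$. So
$(\sqrt{\Delta+z^2}-z)/2-\varphi(z)$ increases on $(0,3S/4]$, while
$S-z-\varphi(z)=S-3z/4-\Delta/(4z)$ decreases on $[3S/4,S]$. Both functions equal
$5S/48$ at $z=3S/4$, and therefore $A-\varphi(n)\leq 5S/48$. Also
$U\geq\varphi(N)\geq\varphi(n)+1/2$. We conclude that
\[
\frac S8-(A-U)\geq\frac{S}{48}+\frac12\geq\sqrt{S/24}>\sqrt{S/128}. \qedhere
\]
\end{proof}

\section{Infinite Families}
\label{sec:family}

\subsection{Prescribed periods}

We first adapt to negative continued fractions the classical construction of
discriminants with a given symmetric period; see Friesen \cite{Fr} and Halter-Koch
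\cite{HaK}, and \cite{Ka,TV} for its use in the present problem. As in \cite{TV}, a
primality condition on $N$ gives control of the square roots of $\Delta$.

Given integers $k_1,k_2,\ldots\geq 2$, define $p_i$ and $q_i$ by the recurrence
$X_{i+1}=k_iX_i-X_{i-1}$, starting from $(p_0,q_0)=(-1,0)$ and $(p_1,q_1)=(0,1)$. Then
$p_{i+1}q_i-p_iq_{i+1}=1$, and the $q_i$ are strictly increasing.

\begin{lemma}
\label{lem:period}
Let $k_1,\ldots,k_g\geq 2$ and $1\leq j<g$. Suppose that $q_g$ is even and that $q_j$
and $q_{j+1}$ are odd. Let $\kappa=1$ if $k_g$ is odd, and let $\kappa$ be either of
$2,3$ if $k_g$ is even. Then there are infinitely many squarefree
$D\equiv\kappa \bmod 4$ such that, for $R=\O_K$, the sequence $(k_i)$ has the period
\[
(k_0,k_1,\ldots,k_{g-1},k_g,k_{g-1},\ldots,k_1)
\]
for some $k_0>S$, and $n_j$ is an odd prime.
\end{lemma}

\begin{proof}
Put $s=2g$ and $k_{s-i}=k_i$. Let $Q=q_s$, $P=p_s$ and $V=p_{s-1}$. The usual
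identities for symmetric continuants give $q_{s-1}=P$, $P^2-QV=1$ and
\[
Q=q_g(k_gq_g-2q_{g-1}),\qquad V=p_g(k_gp_g-2p_{g-1}).
\]
Hence $4\mid Q$, $P$ is odd and $V\equiv k_g \bmod 2$.

For a large integer $z$, let $k_0=Qz+PV$ and
$\theta=[[\,\overline{k_0,\ldots,k_{s-1}}\,]]$. Then
$k_0-\theta=(P\theta-V)/(Q\theta-P)$, which simplifies to
\[
\theta^2-k_0\theta+Pz+V^2=0 .
\]
So $R=\Z[\theta]$ is an order of discriminant
\[
\Delta(z)=(Qz+PV)^2-4(Pz+V^2).
\]
As $\theta'=k_0-\theta\in(0,1)$, we have $\theta=\alpha_1=\theta_0$, and $R$ has the
required period. If $V$ is odd, then $\Delta(z)\equiv 1 \bmod 4$. If $V$ is even, then
$\Delta(z)/4+Pz$ is constant modulo $4$, and we restrict $z$ to the class modulo $4$
on which $\Delta(z)/4\equiv\kappa \bmod 4$.

We have $\alpha_i=q_i\theta-p_i$, so $\beta_j=v\theta-u$ with the coprime integers
$u=p_{j+1}-p_j$ and $v=q_{j+1}-q_j>0$. Thus
\[
n_j=-u^2+uv(Qz+PV)-v^2(Pz+V^2)
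\]
is coprime to $v$, and it is linear in $z$ with slope $v(uQ-vP)$. Now
$q_iP-p_iQ=q_{s-i}$ for $0\leq i\leq s$, as both sides satisfy the same recurrence and
agree for $i=s-1,s$. Hence $uQ-vP=q_{s-j}-q_{s-j-1}>0$, and the same argument applied
to $\beta_{s-1-j}$ shows that this number is coprime to $n_{s-1-j}=n_j$. Therefore
$n_j=n_j(z)$ is coprime to its slope, which is positive and even.

It remains to find infinitely many admissible $z$ such that $n_j(z)$ is prime and
$p^2\nmid\Delta(z)$ for all odd primes $p$. This is a standard sieve, as in \cite{Mi}.
The polynomial $\Delta(z)$ has discriminant $16$, so it is a product of two linear
polynomials over $\Z$ with resultant $\pm4$. If $p$ is odd and $p^2\mid\Delta(z)$,
then $p^2$ divides one of these factors. This confines $z$ to at most two classes
modulo $p^2$, and it forces $p\ll\sqrt X$ if $z\leq X$. On the other hand,
$p\nmid n_j(z)$ for at least $p^2-p$ classes modulo $p^2$.

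Fix $Y$. By the prime number theorem for arithmetic progressions, the number of
admissible $z\leq X$ with $n_j(z)$ prime and $p^2\nmid\Delta(z)$ for all odd $p\leq Y$
is at least $(C+o(1))X/\log X$. Here $C>0$ is independent of $Y$, because
$\prod_{p>2}(1-2/(p^2-p))>0$. By the Brun-Titchmarsh inequality, the primes
$Y<p\leq\log^2X$ remove $O(X/(Y\log X))$ of these $z$. The larger primes trivially
remove $O(X/\log^2X+\sqrt X)$. Taking $Y$ large completes the proof.
\end{proof}

For such a period, every $n_i$ is one of $n_0,\ldots,n_{g-1}$ and every $A_i$ is one
of $A_0,\ldots,A_g$.

\subsection{The constant $1/8$}

The blocks $(2)$ and $(3,3)$ below are those which occur, in the notation of simple
continued fractions, in the families of \cite{TV}.

\begin{prop}
\label{prop:eighth}
Let $\kappa\in\{1,2,3\}$, $h\geq 1$ and $\varepsilon>0$. There are infinitely many
squarefree $D\equiv\kappa \bmod 4$ such that, for $R=\O_K$,
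\[
\max_iA_i=A_1>U+\left(\tfrac18-\varepsilon\right)S,
\]
and the $n_i$ take $h$ distinct values smaller than $n_0=n_1$.
\end{prop}

\begin{proof}
Let $l$ be large, odd if $\kappa=1$ and even otherwise, and put $l_\nu=4^{h-\nu}l$.
Take $g=3h+2$, $j=3h$ and
\[
(k_1,\ldots,k_g)=(2,\;l_0,\;3,3,\;l_1,\;3,3,\;\ldots,\;l_{h-1},\;3,3,\;l_h).
\]
Since $q_2=2$ and $q_{3\nu+2}=8q_{3\nu}-3q_{3\nu-1}$ for $1\leq\nu\leq h$, all the
$q_{3\nu+2}$ are even, and their neighbours are odd. So Lemma~\ref{lem:period}
applies. Take any of its fields with $k_0>l^2$. By \eqref{eq:xy}, with implied
constants depending only on $h$,
\[
\frac{S}{n_0}=\frac{S}{n_1}=2+\frac1{l_0}+O(l^{-2}),
\]
and for $1\leq\nu\leq h$,
\begin{gather*}
\frac{S}{n_{3\nu}}=2+\frac{1}{4l_{\nu-1}}+\frac{1}{4l_\nu}+O(l^{-2})
=2+\frac{5}{4l_{\nu-1}}+O(l^{-2}),\\
\frac{S}{n_{3\nu\pm1}}=\frac85+O(l^{-1}).
\end{gather*}
Hence $N=n_{3h}<n_{3h-3}<\cdots<n_3<n_1$ by Lemma~\ref{lem:N}. Again by
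\eqref{eq:xy}, and up to $O(l^{-1})$, the ratio $A_i/S$ is $1/2$ if $k_i=2$, is $3/8$
if $k_i=3$, and is $0$ otherwise. So $A_1$ is the largest norm.

As $N$ is an odd prime, $b\equiv\pm t_{3h} \bmod 2N$. Since
$t_{3h}/N=1+O(l^{-1})$, we get $b/N=1+O(l^{-1})$ and $U/S=3/8+O(l^{-1})$. Thus
$(A_1-U)/S=1/8+O(l^{-1})$.
\end{proof}

The indecomposables of largest norm are here $\alpha_1$ and $\alpha_1'$, up to units.
The negative norm attached to them is $-n_1$, and $h-1$ further norms of convergents
lie strictly between it and $-N$. This proves the prediction of
\cite[Section~5.3]{TV}.

\subsection{The constant $1/40$}

For $R=\O_K$ with $D\equiv 1 \bmod 4$, put $U_0=(D-a_0^2)/(4N)$.

\begin{prop}
\label{prop:forty}
For each $\varepsilon>0$ there are infinitely many squarefree $D\equiv 1 \bmod 4$ with
$\max_iA_i>U_0+(1/40-\varepsilon)S$.
\end{prop}

\begin{proof}
Let $l$ be large and odd. Take $g=8$, $j=1$ and
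\[
(k_1,\ldots,k_8)=(3,2,\;l,\;5,2,5,\;l+1,\;l).
\]
Modulo $2$ we have $(q_1,\ldots,q_8)\equiv(1,1,1,0,1,0,1,0)$, so
Lemma~\ref{lem:period} applies. For $k_0>l^2$, \eqref{eq:xy} gives
\[
\frac{S}{n_1}=\frac{S}{n_2}=\frac52+\frac1l+O(l^{-2}),\qquad
\frac{S}{n_4}=\frac{S}{n_5}=\frac52+\frac1{8l}+O(l^{-2}).
\]
For $i=0,3,6,7$ the ratio $S/n_i$ is $5/3$, $40/31$, $40/31$, $1$, respectively, up to
$O(l^{-1})$. So $N=n_1$, which is prime, and hence $a_0\equiv\pm t_1 \bmod N$.

Up to $O(l^{-1})$ we now have $(x_1,y_1)=(1,1/2)$ and $(x_5,y_5)=(1/4,5/4)$. To the
same accuracy, $t_1/N=3/2$, $a_0/N=1/2$, $U_0/S=3/5$ and $A_5/S=5/8$. Since
$5/8-3/5=1/40$, the proposition follows.
\end{proof}

\subsection{The second term}

To come within $O(\Delta^{1/4})$ of the bound we need a much thinner family. We
use two elements whose norms are, apart from a ramified factor, powers of the same
integer. This device is familiar from the generalized Shanks sequences; see
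\cite{PPW}.

Let $v>1$ with $v\equiv 1 \bmod 20$, and set
\begin{gather*}
f=12v-1,\qquad r=5v,\qquad m=\frac{f^2-1}{4}=36v^2-6v,\\
L=m^2-fr,\qquad T=2L+m,
\end{gather*}
and
\begin{equation}
\label{eq:Delta}
\Delta=T^2-fr=L(4L+f^2).
\end{equation}
Since $T$ is even and $fr\equiv 3 \bmod 4$, we have $\Delta\equiv 1 \bmod 4$. Also
$T-1<S<T$. (The same formulas with $(f,r)=(19,5)$ give $\Delta=259\,209\,905$, which is
the record example for $D\equiv 1 \bmod 4$ in the computer search of \cite{TV}.)

\begin{prop}
\label{prop:second}
For the order of discriminant \eqref{eq:Delta} we have $N=L$. If $L$ is squarefree,
then
\[
A_1-U>\frac18\left(S-\frac53\sqrt{S/2}\right).
\]
\end{prop}

\begin{proof}
We begin by finding the indecomposables. Note that
\begin{equation}
\label{eq:f4}
8T+1+16fr=(4m+1)^2=f^4 .
\end{equation}
Hence the totally positive numbers $\gamma=T+S$ and $\lambda=4T+1+4S$ have norms $fr$
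and $f^4$, and the numbers
\[
\mu=\frac{\gamma^2}{r}=\frac{2T}{r}\gamma-f,\qquad \nu=\frac{\lambda\mu}{f^2}
\]
both have norm $f^2$. Put $e=(8v+2)/5$, so that $15e=2f+8$ and $5e-1=4r-f$. We claim
that $\alpha_0,\ldots,\alpha_8$ are
\begin{gather*}
1,\quad\frac{1+\gamma}{2},\quad\gamma,\quad
\frac{(3e-1)\gamma+\mu}{2f},\quad\frac{3\gamma+5\mu}{2f},\quad
\frac{\gamma+(5e-1)\mu}{2f},\\
\mu,\quad\frac{3\mu+\nu}{8},\quad\frac{\mu+3\nu}{8}.
\end{gather*}
These nine totally positive numbers satisfy the recurrence of Lemma~\ref{lem:ds} with
the integers
\[
(k_1,\ldots,k_7)=\left(2,\;\frac{216v^2-54v-2}{5},\;5,\;e,\;3,\;\frac m2,\;3\right).
\]
This is immediate except for $k_2$ and $k_6$. The second expression for $\mu$ gives
$k_2=(f+3e-1+2T/r)/(2f)$, which expands to the stated value. From
$\gamma/\mu=\gamma'/f$ and \eqref{eq:f4} we get
\[
k_6=\frac{4\gamma'+4f(4r-f)+3f^2+\lambda}{8f^2}=\frac{f^4-f^2}{8f^2}=\frac m2 .
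\]

The conjugates of the nine numbers are positive and the coefficients are at least $2$,
so these conjugates form a convex sequence. Its last difference $(\nu'-\mu')/4$ is
negative, as $\lambda'<f^2$. Hence the sequence is strictly decreasing. It follows that
$(1+\gamma)/2=\alpha_1$, and the rule $k_i=\lceil\alpha_{i-1}'/\alpha_i'\rceil$ proves
the claim by induction.

Since $\Nm(\mu)=\Nm(\nu)$, we have $A_7=A_8$. By \eqref{eq:xy} this means $x_7=y_7$,
that is, $k_{15-i}=k_i$ for all $i$. So every $n_i$ is one of $n_0,\ldots,n_7$. We
compute
\begin{gather*}
n_7=-\Nm\left(\frac{\nu-\mu}{4}\right)=\frac{\Tr(\lambda)-2f^2}{16}=L<\frac S2,\\
n_0=n_1=-\Nm\left(\frac{\gamma-1}{2}\right)=L+\frac{12v^2-7v-1}{4}>L .
\end{gather*}
For $2\leq i\leq 6$, one of the continued fractions defining $x_i$ and $y_i$ exceeds
$4$ and the other exceeds $5/2$, because $k_2,k_3,k_4,k_6\geq 5$ and $k_5=k_7=k_8=3$.
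Then $x_i+y_i<1/3+2/3$, so $n_i>S/2$. By Lemma~\ref{lem:N}, $N=L$.

Now let $L$ be squarefree. Then $L\mid b$ and $b$ is odd, so $b=L$ and
$U=(3L+f^2)/4$. As $A_1=(1+2T+fr)/4$, we obtain $A_1-U=(m^2-2m)/4$. Therefore
\[
S-8(A_1-U)<T-2m^2+4m=5m-2fr=60v^2-20v<\tfrac53(m-1).
\]
Finally, $S>T-1=2(m-1)^2+(5m-2fr-3)>2(m-1)^2$, so $m-1<\sqrt{S/2}$.
\end{proof}

To pass to fields we use the following result, which is the case $k=2$ of the corollary
on separable products in \cite[Section~1]{OA}.

\begin{theorem}[\cite{OA}]
\label{thm:quartic}
Let $F\in\Z[z]$ be a nonzero polynomial without repeated roots whose irreducible
factors have degree at most $4$. If no square of a prime divides all the values of $F$,
then $F(z)$ is squarefree for a positive proportion of the positive integers $z$.
\end{theorem}

\begin{lemma}
\label{lem:squarefree}
The number \eqref{eq:Delta} is squarefree for infinitely many $v\equiv 1 \bmod 20$.
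\end{lemma}

\begin{proof}
We apply Theorem~\ref{thm:quartic} with $v=20z+1$. The two factors of $\Delta$ are
\begin{align*}
L&=v\left(1296v^3-432v^2-24v+5\right),\\
4L+f^2&=5184v^4-1728v^3+48v^2-4v+1 .
\end{align*}
They have no common root, since $L=1/16$ when $f=0$. With $w=6v$ the cubic becomes
$6w^3-12w^2-4w+5$, whose reciprocal polynomial is Eisenstein at $2$. With $w=12v$,
twelve times the quartic becomes $3w^4-12w^3+4w^2-4w+12$. By Gauss's lemma, a repeated
factor of this polynomial could be taken monic over $\Z$. There is none, because the
polynomial is not $3$ times a square in $\Z[w]$ and does not vanish at $\pm1,\pm2$. So
$\Delta$ has no repeated roots.

At $v=1$ we have $\Delta=845\cdot3501$, which is divisible by neither $4$ nor $25$. For
a prime $p\nmid 10$ we can choose $v\equiv p \bmod p^2$, and then
$\Delta\equiv 5p \bmod p^2$.
\end{proof}

If one asks only for orders, then it is enough that $L$ be squarefree. Its factors
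have degrees $1$ and $3$, which is the classical range treated by Hooley \cite{Ho}.

\section{Proofs of Theorems~\ref{thm:main}, \ref{thm:sharp} and \ref{thm:forty}}
\label{sec:proofs}

\subsection{Proof of Theorem~\ref{thm:main}}

By Propositions~\ref{prop:two}, \ref{prop:three} and \ref{prop:four}, every
indecomposable $\alpha$ of any real quadratic order satisfies
\[
\Nm(\alpha)<U+\Phi(S)
=\frac{\Delta-b^2}{4N}+\frac{\sqrt\Delta}{8}-\frac{\Delta^{1/4}}{8\sqrt2}.
\]
For $R=\O_K$ we substitute $(\Delta,b)=(D,a)$ if $D\equiv 1 \bmod 4$, and
$(\Delta,b)=(4D,2a)$ otherwise. \qed

\subsection{Proof of Theorem~\ref{thm:sharp}}

Part~(a) is contained in Proposition~\ref{prop:eighth}. For part~(b), let $D$ be any of
the squarefree numbers given by Lemma~\ref{lem:squarefree}. The order of discriminant
$D$ is then $\O_K$ and the divisor $L$ of $D$ is squarefree, so
Proposition~\ref{prop:second} gives the result. \qed

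\subsection{Proof of Theorem~\ref{thm:forty}}

The optimality is Proposition~\ref{prop:forty}. For the inequality, let $k,A,n,t$ be as
in Lemma~\ref{lem:local}, and note that $a_0\leq N/2$.

If $k\geq 3$, then \eqref{eq:local} gives $N\leq n<A+t\leq 2t$. So $t>a_0$, and
$A=(D-t^2)/(4n)<U_0$.

Let $k=2$. Then $N\leq n<S/2$ and $A\leq D/(4N)$, so it suffices to show that
$a_0^2/(4N)<S/40$. If $N<2S/5$, this follows from $a_0^2/(4N)\leq N/16$. If $N>2S/5$,
it is enough to prove that $a_0<S/5$.

Choose $j$ with $n_j=N$, and let $0\leq c\leq N$ satisfy $c\equiv\pm t_j \bmod 2N$.
Then $a_0\leq\min(c,N-c)$. Since
\[
\Nm(\alpha_j+z\beta_j)=\frac{D-(t_j-2zN)^2}{4N}\qquad(z\in\Z),
\]
the number $(D-(2N+c)^2)/(4N)$ is the norm of a nonzero element of $\O_K$. It is
therefore either positive or at most $-N$. In the first case, $a_0\leq c<S-2N<S/5$. In
the second case, $(2N+c)^2\geq D+4N^2>8N^2$, and so
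$a_0\leq N-c<(3-2\sqrt2)N<S/5$. \qed

\end{document}
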